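\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\delG}{\partial_{\mathrm G}}
\newcommand{\XG}{\overline{X}^{\mathrm G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An Energy Approach to Potential Theory\\ on Gromov Hyperbolic Spaces}
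\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a coercive Schr\"odinger operator on a Gromov hyperbolic metric measure space of bounded geometry, the Green function is roughly multiplicative along geodesics, a boundary Harnack inequality holds, and the Martin boundary is the Gromov boundary. Kemper and Lohkamp proved this by extending Ancona's method. We give a simpler proof in the same generality, including arbitrary $\Phi$-chains and uniform constants. Multiplicativity follows from a one-step recursion for the energies of truncated Green functions and one application of the Cauchy--Schwarz inequality. The only regularity theory needed is the interior Harnack inequality with its H\"older estimate.
\end{abstract}

\tableofcontents

\phantomsection\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

In a Gromov hyperbolic space, a path that strays from the geodesic between its endpoints must make a long detour. Following work of Anderson and Schoen \cite{AS85}, Ancona \cite{Anc87,Anc88,Anc90} found the analytic counterpart of this fact. If $y$ lies between $x$ and $z$, the Green function of a coercive operator satisfies the \emph{3G-inequality}: $G(x,z)$ is comparable to $G(x,y)G(y,z)$, up to a volume normalization. A boundary Harnack inequality follows, and with it a description of all positive harmonic functions by measures on the Gromov boundary.

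Kemper and Lohkamp \cite{KL22} carried this theory from manifolds and graphs to Schr\"odinger forms on metric measure spaces. Their main result is the boundary Harnack inequality on $\Phi$-neighborhoods, with a constant that depends only on structural data. We give a new proof of that theorem, of the 3G-inequality along $\Phi$-chains behind it, and of the resulting identification of boundaries. These are Theorem~5.9, Theorem~5.1 and Corollary~5.13 of \cite{KL22}, and Theorems~\ref{thm:bhi}, \ref{thm:3g} and \ref{thm:martin} below. No result of \cite{KL22} is used.

\paragraph{Earlier Proofs}
We know two approaches to the 3G-inequality. Ancona's, which \cite{KL22} follows, compares the operator $\L$ with $\L-\epsilon$. A relative maximum principle and an induction along the chain give an estimate involving both Green functions. The second Green function is then removed by balayage and the resolvent equation. The other approach is due to Gou\"ezel and Lalley \cite{GL13,Gou14}; see also \cite{GGPY21,HL19,LL21}. It shows that paths avoiding a large ball contribute superexponentially little, and then decomposes paths on a sequence of scales. For symmetric operators with a cocompact group action it even reaches the bottom of the spectrum. It relies on geometric divergence estimates that a general $\Phi$-chain does not supply.

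\paragraph{The Energy Argument}
We estimate energies instead of pointwise values. Let $u$ and $v$ be regularized Green functions with poles at the two ends of a chain $x_1,\dots,x_n$. Let $\chi_j$ be a cutoff that rises from $0$ to $1$ across the $j$-th link. Its gradient is small except near $x_j$, so coercivity gives
\[
\E(\chi_ju)\le C_\theta\,\mu(B(x_j))\,u(x_j)^2+\theta\,\E(\chi_{j-1}u)
\]
for any $\theta>0$, where $B(x_j)$ is a ball of fixed radius. Thus the energy of $u$ beyond a link is controlled by its value at the link. The same holds for $v$ in the opposite direction. By locality,
\[
\E(u,v)=\E\bigl(\chi_{j-1}u,(1-\chi_j)v\bigr),
\]
and the Cauchy--Schwarz inequality turns this into the 3G-inequality.

There is no second operator, no relative maximum principle, no resolvent equation and no multiscale decomposition. In the remaining steps a finite-dimensional minimization takes the place of axiomatic potential theory. So we also need neither regular sets nor the representation theorems of Herv\'e and Martin, and the local Dirichlet eigenvalue bound assumed in \cite{KL22} can be dropped. The argument does use the symmetry of the form. This is assumed in \cite{KL22}, but Ancona's method works without it.

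Several ingredients are borrowed. The plan of losing a Harnack constant at each link and recovering it from coercivity is Ancona's, as are $\Phi$-chains and the passage from the 3G-inequality to boundary Harnack inequalities and minimality. The cutoff identity \eqref{eq:cut} is the one behind Agmon's decay estimates \cite{Agm82}, and Proposition~\ref{prop:energy} is an energy version of Carleson's estimate \cite{Car62}. Gou\"ezel \cite{Gou14} already exploits symmetry through square sums of Green functions. Lemma~\ref{lem:bal} is a discrete form of Gauss's variational principle. What we believe to be new is the energy recursion together with the identity for $\E(u,v)$.

\paragraph{Organization of the Paper}
Section~\ref{sec:forms} fixes the setting and states the local input. Section~\ref{sec:pot} introduces the regularized Green functions and proves two comparison lemmas. Section~\ref{sec:geo} contains the geometry. The main results are proved in Section~\ref{sec:ident}. The energy argument is in Section~\ref{sec:3g}, and its hard direction needs only Lemma~\ref{lem:g} and Definition~\ref{def:corr}.

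\section{Schr\"odinger Forms}\label{sec:forms}

Let $X$ be a locally compact separable metrizable space with a Radon measure $\mu$ of full support. Let $(\E^0,\F)$ be a strongly local regular Dirichlet form on $L^2(X,\mu)$ with energy measure $\Gamma$. We assume that its intrinsic metric $d$ is a complete metric inducing the topology of $X$. Then $X$ is proper and geodesic \cite{Stu96}. We abbreviate $\Gamma(f)=\Gamma(f,f)$, and likewise for forms.

\subsection{Bounded Geometry and Coercivity}

We assume that there are $\sigma,N,C_P>0$ such that for all $x\in X$, $0<s<\sigma$ and $f\in\F_\loc$,
\[
\mu(B_{2s}(x))\le2^N\mu(B_s(x)),\qquad
\int_{B_s(x)}|f-f_{B_s(x)}|^2\,\d\mu\le C_Ps^2\int_{B_{2s}(x)}\d\Gamma(f).
\]
Given a function $Q$ with $\|Q\|_\infty\le k$, consider the Schr\"odinger form $\E(f,g)=\E^0(f,g)+\int Qfg\,\d\mu$ with operator $\L$. We assume it is \emph{coercive}: for some $\epsilon>0$,
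\begin{equation}\label{eq:coer}
\E(f)\ge\epsilon\|f\|_2^2\qquad\text{for all }f\in\F.
\end{equation}
Then $\E$ is a Hilbert scalar product on $\F$, equivalent to the usual one. A continuous $f\in\F_\loc(\Omega)$ is \emph{harmonic} on the open set $\Omega$ if $\E(f,\phi)=0$ for all $\phi\in\F$ with compact support in $\Omega$.

\paragraph{Constants}
We fix a length $\ell>0$, which will be $\Phi(0)$ for $\Phi$-chains and $\delta$ for $\delta$-hyperbolic spaces. Set
\[
r=\min\{\sigma,\ell\}/10,\qquad B(y)=B_r(y),\qquad m(y)=\mu(B(y)).
\]
The constants in $\lesssim$ and $\asymp$ depend only on $\sigma,N,C_P,k,\epsilon,\ell$ and on any parameters shown as subscripts. Since $X$ is geodesic, local doubling gives
\begin{equation}\label{eq:vol}
\mu(B_R(x))\asymp_R m(y)\qquad\text{for }R\ge r\text{ and }d(x,y)\le R.
\end{equation}

\paragraph{Cutoff Functions}
The distance $a$ to a nonempty closed set lies in $\F_\loc$ and satisfies $\d\Gamma(a)\le\d\mu$ \cite[Appendix]{BLS09}. Suppose that $\chi\in\F_\loc$ is bounded and continuous and that $\Gamma(\chi)$ has bounded density. Then $\chi\F\subset\F$, and the Leibniz rule gives
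\begin{equation}\label{eq:cut}
\E(\chi f)=\E(f,\chi^2f)+\int f^2\,\d\Gamma(\chi)\qquad\text{for }f\in\F.
\end{equation}
We also use locality in the form $\E(f,g)=0$ whenever $fg=0$.

\subsection{Harnack Inequality and Green Function}

The following result is purely local and involves neither coercivity nor hyperbolicity.

\begin{theorem}[Interior Harnack Inequality]\label{thm:harnack}
Let $\|q\|_\infty\le K$ and $0<s\le\sigma/10$. Every weak solution $f\ge0$ for the form $\E^0+q$ on $B_{2s}(x)$ has a continuous version, and
\[
\sup_{B_s(x)}f\le H\inf_{B_s(x)}f\qquad\text{with }H=H(\sigma,N,C_P,K).
\]
On $B_{s/2}(x)$, the function $f$ satisfies a H\"older estimate that depends only on these data, on $s$ and on $\sup_{B_s(x)}f$.
\end{theorem}

This is the parabolic Harnack inequality and H\"older estimate of Lierl and Saloff-Coste \cite{LS20}, \cite[\S2]{LS14}, applied to the Dirichlet form $\E^0+(q+K)$ and the solution $e^{-Kt}f$ of its heat equation. In particular, a sequence of nonnegative harmonic functions that is bounded in $L^2_\loc$ has a locally uniformly convergent subsequence. Locally uniform limits of harmonic functions are harmonic, because \eqref{eq:cut} bounds their local energies.

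\paragraph{The Green Function}
For completeness we recall why $G=\L^{-1}$ has a kernel. For $f\in L^2$, the function $Gf\in\F$ is defined by $\E(Gf,\phi)=(f,\phi)$ for all $\phi\in\F$. Testing with $(Gf)^-$ shows that $G$ preserves positivity. If $f$ vanishes on a fixed neighborhood of $x$, then $Gf$ is harmonic there, and Theorem~\ref{thm:harnack}, applied to $Gf^\pm$, bounds $|Gf(x)|$ by a multiple of $\|f\|_2$. Hence
\[
Gf(x)=\int G(x,y)f(y)\,\d\mu(y)
\]
for all $f$ vanishing near $x$, with $G(x,\cdot)\ge0$ square integrable away from $x$.

Let $\phi_{x,s}=1_{B_s(x)}/\mu(B_s(x))$. For such $f$ we have $(G\phi_{x,s},f)=(\phi_{x,s},Gf)\to Gf(x)$ as $s\to0$. So $G\phi_{x,s}\to G(x,\cdot)$ weakly in $L^2$ away from $x$. By compactness the convergence is locally uniform on $X\setminus\{x\}$, and $G(x,\cdot)$ has a harmonic version there. Letting $s\to0$ in $G\phi_{y,s}(x)=(G(x,\cdot),\phi_{y,s})$ gives $G(y,x)=G(x,y)$ for $x\ne y$. This kernel is the (minimal) \emph{Green function}.

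\section{Potential Theory}\label{sec:pot}

\subsection{Elementary Potentials}

We replace $G(\cdot,y)$ by a function of finite energy that obeys Harnack's inequality everywhere, even at $y$.

\begin{lemma}[Regularized Green Functions]\label{lem:g}
For each $y\in X$ there are a number $\lambda_y\asymp1$ and a continuous positive $g_y\in\F$ with $g_y(y)=1$ and
\begin{equation}\label{eq:g}
\E(g_y,\phi)=\lambda_y\int_{B(y)}g_y\phi\,\d\mu\qquad\text{for all }\phi\in\F.
\end{equation}
They satisfy
\begin{align}
g_y(x)&\asymp_Rg_y(x')&&\text{if }d(x,x')\le R,\label{eq:H}\\
\E(g_x,g_y)&\asymp m(y)g_x(y)\asymp m(x)g_y(x)&&\text{for all }x,y,\label{eq:sym}\\
g_y(x)&\asymp m(y)G(x,y)&&\text{if }d(x,y)\ge3r.\label{eq:gG}
\end{align}
\end{lemma}

\begin{proof}
Let $\lambda_y$ be the infimum of $\E(f)$ over all $f\in\F$ with $\int_{B(y)}f^2\,\d\mu=1$. Coercivity gives $\lambda_y\ge\epsilon$, and the test function $(r-d(\cdot,y))^+$ gives $\lambda_y\lesssim1$.

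The restriction $\F\to L^2(B(y))$ is compact. Indeed, cover $B(y)$ by $s$-balls with $s$-separated centers and replace $f$ by its means on them. By doubling and the Poincar\'e inequality, this finite rank approximation has squared error $\lesssim s^2\E^0(f)$. So a minimizer exists. Its absolute value $g_y$ is also a minimizer and therefore satisfies \eqref{eq:g}.

Thus $g_y$ is a nonnegative solution on all of $X$ for the bounded potential $Q-\lambda_y1_{B(y)}$. Applying Theorem~\ref{thm:harnack} along geodesics gives continuity, positivity and \eqref{eq:H}. We normalize so that $g_y(y)=1$. Now \eqref{eq:sym} follows from \eqref{eq:g}, \eqref{eq:H} and the symmetry of $\E$. Finally, if $d(x,y)\ge3r$ then $g_y(x)=\lambda_y\int_{B(y)}G(x,z)g_y(z)\,\d\mu(z)$, and Harnack's inequality for $G(x,\cdot)$ gives \eqref{eq:gG}.
\end{proof}

Since $r$ may be taken arbitrarily small, \eqref{eq:gG} also shows that $G>0$.

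An \emph{elementary potential} is a finite sum $P=\sum c_ig_{y_i}$ with $c_i>0$. Its \emph{centers} are the $y_i$, and its \emph{carrier} is $\bigcup\overline{B(y_i)}$. It is harmonic off its carrier and satisfies \eqref{eq:H}. Moreover $\E(P,\phi)\ge0$ for $\phi\ge0$.

\subsection{A Global Maximum Principle}

\begin{definition}[Superharmonic Functions and $\L$-Vanishing]\label{def:super}
A lower semicontinuous function $w:X\to[0,\infty]$, finite on a dense set, is \emph{superharmonic} if the following holds. Whenever $\Omega$ is bounded and open, $f\in C(\overline\Omega)$ is harmonic on $\Omega$, and $f\le w$ on $\partial\Omega$, we have $f\le w$ on $\Omega$.

A function $u\ge0$ is \emph{$\L$-vanishing} on an open set $V$ if there are superharmonic functions $w_n$, tending to $0$ on a dense subset of $X$, such that for each $n$ we have $u\le w_n$ on $V$ outside some compact set.
\end{definition}

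\begin{remark}
These classes contain the ones in \cite{KL22}. A nonnegative superharmonic function in Brelot's sense has the above comparison property by the classical minimum principle \cite[Part~IV]{Bre67}. Three conditions for $\L$-vanishing are listed in \cite{KL22}. The first is Ancona's: $u/w\to0$ at infinity in $V$ for some positive superharmonic $w$. In that case take $w_n=w/n$. Under the other two, $u$ is dominated on $V$ by a potential, and one takes for $w_n$ its reduced function on the complement of a closed ball of radius $n$ about a fixed point.
\end{remark}

\begin{lemma}[Maximum Principle]\label{lem:max}
Let $P\neq0$ be an elementary potential and let $w$ be superharmonic.
\begin{enumerate}
\item $P$ is superharmonic and $\L$-vanishing on $X$. Nonnegative harmonic functions on $X$, including $0$, are superharmonic.
\item Let $\Omega$ be any open set, and let $f\in C(\overline\Omega)$ be harmonic on $\Omega$ with $f\le P$. If $f\le w$ on $\partial\Omega$, then $f\le w$ on $\Omega$.
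\item If $P\le w$ on the carrier of $P$, then $P\le w$ on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be bounded, and let $f\in C(\overline\Omega)$ be harmonic on $\Omega$ with $f\le P$ on $\partial\Omega$. For $t>1$, the function $\phi=1_\Omega(f-tP)^+$ lies in $\F$ and has compact support in $\Omega$. Since $\E(\phi)=\E(f-tP,\phi)\le0$, it is zero. So $P$ is superharmonic. Applying this to arbitrarily small multiples of $P$ shows that $0$ is superharmonic. By subtraction, so is every nonnegative harmonic function on $X$.

Let $(y_i)$ be a maximal $r$-separated subset of $X$, fix $o\in X$, and put
\[
w_n=\sum_{i>n}P(y_i)\,g_{y_i},\qquad Z_n=\bigcup_{i>n}\overline{B(y_i)}.
\]
The balls $B_{r/2}(y_i)$ are disjoint, so \eqref{eq:sym} and \eqref{eq:H} give
\[
m(o)\,w_0(o)\lesssim\sum_im(y_i)P(y_i)g_o(y_i)\lesssim(P,g_o)<\infty.
\]
By \eqref{eq:H}, the series converges locally uniformly and $w_n\to0$ everywhere. Each $w_n$ is superharmonic, as one sees by comparing with $t$ times a long partial sum, $t>1$. The set $Z_n$ is closed, its complement is bounded, and $w_n$ is harmonic on that complement. Moreover $P\le Cw_n$ on $Z_n$, with $C$ independent of $n$. This completes (i).

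In (ii), the function $f-Cw_n$ is harmonic on the bounded set $\Omega\setminus Z_n$ and at most $w$ on its boundary. Hence $f\le w+Cw_n$ on $\Omega$, and we let $n\to\infty$. For (iii), apply (ii) to $f=P$ on the complement of the carrier.
\end{proof}

Suppose $w$ is an elementary potential, or is superharmonic on $X$ and harmonic on $B_{2r}(y)$. Then Harnack's inequality on $B(y)$ and part (iii) give
\begin{equation}\label{eq:lower}
w\gtrsim w(y)\,g_y\quad\text{on }X.
\end{equation}
In particular, by \eqref{eq:H},
\begin{equation}\label{eq:move}
g_y\asymp_Rg_{y'}\quad\text{on }X\qquad\text{if }d(y,y')\le R.
\end{equation}

\subsection{Discrete Balayage}

\begin{lemma}[Discrete Balayage]\label{lem:bal}
Let $u>0$ be superharmonic on $X$ and harmonic on each of the balls $B_{2r}(y_1),\dots,B_{2r}(y_n)$. Then there is an elementary potential $P$ with centers among the $y_i$ such that
\[
P\lesssim u\quad\text{on }X,\qquad u\lesssim P\quad\text{on }\textstyle\bigcup_i\overline{B(y_i)}.
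\]
The constants do not depend on $n$ or on the points.
\end{lemma}

\begin{proof}
Put $f_i=\lambda_{y_i}1_{B(y_i)}g_{y_i}$ and $P=\sum c_ig_{y_i}$. Minimize $\E(P)-2\sum c_i\int f_iu\,\d\mu$ over $c\in[0,\infty)^n$. A minimizer exists because all $\E(g_{y_i},g_{y_j})$ are positive. By \eqref{eq:g}, it satisfies
\[
\int f_i\,(P-u)\,\d\mu\ge0,\qquad\text{with equality if }c_i>0.
\]
Both $P$ and $u$ satisfy Harnack's inequality on $\overline{B(y_i)}$. Hence $u\lesssim P$ on every one of these balls, and $P\lesssim u$ on those with $c_i>0$. Lemma~\ref{lem:max}(iii) extends the second bound to $X$.
\end{proof}

\section{Gromov Hyperbolic Spaces}\label{sec:geo}

\subsection{\texorpdfstring{$\Phi$}{Phi}-Chains and Corridors}

Below, $\Phi$ and $\Psi$ denote nondecreasing unbounded functions $[0,\infty)\to(0,\infty)$, and $\Phi_0=\Phi(0)$. We use Ancona's chains in the version of \cite{KL22}.

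\begin{definition}[$\Phi$-Chains]
A \emph{$\Phi$-chain} consists of open sets $U_1\supset\dots\supset U_n$ and \emph{track points} $x_j\in\partial U_j$ such that, whenever the indices are in range,
\[
\Phi_0\le d(x_j,x_{j+1})\le3\Phi_0,\qquad
\dist(p,\partial U_{j\pm1})\ge\Phi(d(p,x_j))\quad\text{for }p\in\partial U_j.
\]
\end{definition}

The proof needs only the following weaker structure.

\begin{definition}[Corridors]\label{def:corr}
Points $x_1,\dots,x_n$ with $d(x_j,x_{j+1})\le3\Psi(0)$ form a \emph{$\Psi$-corridor} if there are closed sets $A_j^-\ni x_1$ and $A_j^+\ni x_n$, for $1\le j\le n$, such that $A_j^-\cup A_j^+=X$ and
\begin{equation}\label{eq:corr}
\dist(p,A_j^-)+\dist(p,A_{j+1}^+)\ge\Psi(d(p,x_j))\qquad\text{for all }p\in X,\ 1\le j<n.
\end{equation}
\end{definition}

\begin{lemma}[Chains Are Corridors]\label{lem:chain}
The track points of a $\Phi$-chain have mutual distances at least $\Phi_0$. They form a $\Psi$-corridor for $\Psi(t)=\max\{\Phi_0,\min\{t/2,\Phi(t/2)\}\}$.
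\end{lemma}

\begin{proof}
Take $A_j^-=X\setminus U_j$ and $A_j^+=\overline{U_j}$. Let $s$ be the left side of \eqref{eq:corr} and let $t=d(p,x_j)$. There is a path of length $s$ through $p$ from $A_j^-$ to $A_{j+1}^+$. It meets $\partial U_j$ at some point $p'$, and it also meets $\partial U_{j+1}$. Therefore $s\ge\Phi(d(p',x_j))\ge\Phi_0$ and $t\le s+d(p',x_j)$. So either $s\ge t/2$ or $s\ge\Phi(t/2)$, which proves \eqref{eq:corr}. For $i>j$ we have $x_j\in A_j^-$ and $x_i\in A_{j+1}^+$, so $d(x_j,x_i)\ge\Phi_0$.
\end{proof}

\subsection{Gromov Products and the Gromov Boundary}

Write $(p|q)_x=\frac12(d(x,p)+d(x,q)-d(p,q))$. For $\delta>0$, the space $X$ is \emph{$\delta$-hyperbolic} if for all $x,p,q,z$,
\begin{equation}\label{eq:hyp}
(p|q)_x\ge\min\{(p|z)_x,(z|q)_x\}-\delta.
\end{equation}
We recall some standard facts about the Gromov compactification $\XG=X\cup\delG X$; see \cite[III.H.3]{BH99} and \cite[\S2.2]{BS07}. It is compact and metrizable, and every $x\in X$ is joined to every boundary point by a geodesic ray. The product extends to $p,q\in\XG$ as the infimum of $\liminf(p_i|q_i)_x$ over representing sequences, and \eqref{eq:hyp} remains valid. The product of two distinct points is finite. A sequence $(p_i)$ converges to $\xi\in\delG X$ exactly when $(p_i|\xi)_x\to\infty$.

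Let $\gamma$ be a unit speed geodesic from $x\in X$ to $z\in\XG$, and put $\tau=(\cdot|z)_x$. This function is $1$-Lipschitz on $X$, and \eqref{eq:hyp} gives $s-\delta\le\tau(\gamma(s))\le s$. Its level sets are the usual source of $\Phi$-chains, as in \cite[\S8]{BHK01} and \cite{KL22}. We need one estimate for them.

\begin{lemma}[Crossing a Level]\label{lem:cross}
If $p,q\in X$ satisfy $\tau(p)\le s\le\tau(q)$ and $\tau(q)-\tau(p)\ge2\delta$, then $(p|q)_{\gamma(s)}\le5\delta$.
\end{lemma}

\begin{proof}
Let $y=\gamma(s)$. Since $\tau(p)\ge\min\{(p|q)_x,\tau(q)\}-\delta$ and $\tau(q)>\tau(p)+\delta$, we have $(p|q)_x\le\tau(p)+\delta$. Two more applications of \eqref{eq:hyp} give $(p|y)_x\ge\tau(p)-2\delta$ and $(q|y)_x\ge s-2\delta$. Hence
\[
(p|q)_y=s+(p|q)_x-(p|y)_x-(q|y)_x\le5\delta.\qedhere
\]
\end{proof}

\begin{lemma}[Corridors Along Geodesics]\label{lem:geod}
Let $x,y,z\in X$ with $d(x,z)\ge2\delta$ and $(x|z)_y\le5\delta$. Then there is a $\Psi_\delta$-corridor from $x$ to $z$ with a point within $9\delta$ of $y$, where $\Psi_\delta(t)=\max\{2\delta,t-5\delta\}$.
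\end{lemma}

\begin{proof}
Subdivide a geodesic $\gamma$ from $x$ to $z$ by points $x_j=\gamma(t_j)$ with $2\delta\le t_{j+1}-t_j\le4\delta$. Set $A_j^-=\{\tau\le t_j\}$ and $A_j^+=\{\tau\ge t_j\}$. Given $w\in X$, let $p\in A_j^-$ and $q\in A_{j+1}^+$ be nearest to $w$, and put $s=d(w,p)+d(w,q)$. Then $s\ge d(p,q)\ge2\delta$, and Lemma~\ref{lem:cross} gives
\[
2d(w,x_j)\le s+d(p,x_j)+d(q,x_j)\le s+d(p,q)+10\delta\le2s+10\delta.
\]
This proves \eqref{eq:corr}. For $y'=\gamma((y|z)_x)$, both $(x|y')_y$ and $(y'|z)_y$ equal $\frac12(d(y,y')+(x|z)_y)$. So \eqref{eq:hyp} gives $d(y,y')\le(x|z)_y+2\delta\le7\delta$, and $y'$ is within $2\delta$ of some $x_j$.
\end{proof}

\section{Identification of Boundaries}\label{sec:ident}

\subsection{Green Functions Along Corridors}\label{sec:3g}

Hyperbolicity is not assumed until Corollary~\ref{cor:3g}.

\begin{theorem}[3G-Inequality]\label{thm:3g}
Let $x_1,\dots,x_n$ be a $\Psi$-corridor with $\Psi(0)\ge\ell$. Then
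\begin{equation}\label{eq:3g}
g_{x_1}(x_n)\asymp_\Psi g_{x_1}(x_j)\,g_{x_j}(x_n)\qquad\text{for }1\le j\le n.
\end{equation}
In particular, there is $c=c(\sigma,N,C_P,k,\epsilon,\Phi)$ such that the track points of every $\Phi$-chain satisfy
\[
c^{-1}\le\frac{G(x_n,x_1)}{\mu(B_\sigma(x_j))\,G(x_n,x_j)\,G(x_j,x_1)}\le c\qquad\text{for }1<j<n.
\]
\end{theorem}

We first turn the corridor into cutoff functions. For $1\le j<n$, let $a=\dist(\cdot,A_j^-)$ and $b=\dist(\cdot,A_{j+1}^+)$, and define
\[
\chi_j=\min\Bigl\{1,\Bigl(\frac{3a}{a+b}-1\Bigr)^+\Bigr\},\qquad\psi_j=1-\chi_j.
\]
Also set $\chi_0=\psi_n=1$. For $1\le j<n$ these functions have three properties.
\begin{itemize}
\item[(C1)] $\chi_j=0$ on $B(x_1)$ and $\psi_j=0$ on $B(x_n)$. This holds because $a+b\ge\Psi(0)\ge3r$.
\item[(C2)] $\chi_{j-1}=1$ on $\supp\chi_j$ and $\psi_{j+1}=1$ on $\supp\psi_j$. Indeed, $\supp\chi_j$ misses $A_j^-$ and so lies in $A_j^+$. Likewise $\supp\psi_j\subset A_{j+1}^-$.
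\item[(C3)] $\d\Gamma(\chi_j)=\d\Gamma(\psi_j)\le9(a+b)^{-2}\,\d\mu\le9\,\Psi(d(\cdot,x_j))^{-2}\,\d\mu$, by the chain rule and \eqref{eq:corr}.
\end{itemize}
The next estimate is the main step.

\begin{proposition}[Energy Beyond a Link]\label{prop:energy}
Let $u=g_{x_1}$ and $v=g_{x_n}$. For $1\le j<n$,
\[
\E(\chi_ju)\lesssim_\Psi m(x_j)\,u(x_j)^2,\qquad\E(\psi_jv)\lesssim_\Psi m(x_j)\,v(x_j)^2.
\]
\end{proposition}

\begin{proof}
Write $e_j=\E(\chi_ju)$ and $a_j=m(x_j)u(x_j)^2$, with $a_0=a_1$. By \eqref{eq:sym}, $e_0\asymp a_0$. By \eqref{eq:vol} and \eqref{eq:H}, there is $C_1\lesssim_\Psi1$ with $a_{j-1}\le C_1a_j$ for all $j$. Fix $R\ge r$ so large that $\epsilon\,\Psi(R)^2\ge18\,C_1$.

Let $j\ge1$. By (C1) and \eqref{eq:g}, $\E(u,\chi_j^2u)=0$. We apply \eqref{eq:cut}, then (C2) and (C3), and finally \eqref{eq:H} and coercivity:
\begin{align*}
e_j=\int u^2\,\d\Gamma(\chi_j)
&\le\frac9{\Psi(0)^2}\int_{B_R(x_j)}u^2\,\d\mu+\frac9{\Psi(R)^2}\,\|\chi_{j-1}u\|_2^2\\
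&\le C_2\,a_j+\frac{e_{j-1}}{2C_1},
\end{align*}
with $C_2\lesssim_\Psi1$. Therefore
\[
\frac{e_j}{a_j}\le C_2+\frac12\,\frac{e_{j-1}}{a_{j-1}},
\]
and so $e_j/a_j\le2C_2+e_0/a_0$ for all $j$. The proof for $v$ is the same, with $j$ decreasing from $n$ and starting from $\E(\psi_nv)\asymp m(x_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3g}]
The lower bound in \eqref{eq:3g} is \eqref{eq:lower}. The cases $j=1$ and $j=n$ are trivial, so let $1<j<n$. By (C1) and \eqref{eq:g} we have $\E(u,\chi_jv)=0$ and $\E(\psi_{j-1}u,v)=0$. By (C2) and locality we have $\E(\psi_{j-1}u,\chi_jv)=0$. Hence
\[
\E(u,v)=\E(u-\psi_{j-1}u,\;v-\chi_jv)=\E(\chi_{j-1}u,\psi_jv).
\]
The Cauchy--Schwarz inequality, Proposition~\ref{prop:energy} and $a_{j-1}\le C_1a_j$ give
\[
\E(u,v)\le\E(\chi_{j-1}u)^{1/2}\,\E(\psi_jv)^{1/2}\lesssim_\Psi m(x_j)\,u(x_j)\,v(x_j).
\]
By \eqref{eq:sym}, $\E(u,v)\asymp m(x_n)u(x_n)$ and $m(x_j)v(x_j)\asymp m(x_n)g_{x_j}(x_n)$. This proves \eqref{eq:3g}. For a $\Phi$-chain, take $\ell=\Phi_0$ and use Lemma~\ref{lem:chain}, \eqref{eq:gG} and \eqref{eq:vol}.
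\end{proof}

Whenever $X$ is assumed $\delta$-hyperbolic, we take $\ell=\delta$.

\begin{corollary}[Green Functions Along Hyperbolic Geodesics]\label{cor:3g}
Let $X$ be $\delta$-hyperbolic. If $(x|z)_y\le5\delta$, then $g_x(z)\asymp g_x(y)g_y(z)$. In particular, if $y$ lies on a geodesic from $x$ to $z$ at distance at least $\delta$ from both ends, then
\[
G(x,z)\asymp\mu(B_\sigma(y))\,G(x,y)\,G(y,z).
\]
\end{corollary}

\begin{proof}
If $d(x,z)<2\delta$, the three points are within $12\delta$ of each other, and $g_x(z)$, $g_x(y)$, $g_y(z)$ are all $\asymp1$. Otherwise apply Theorem~\ref{thm:3g} to the corridor of Lemma~\ref{lem:geod}, and move $x_j$ to $y$ by \eqref{eq:H} and \eqref{eq:move}. The statement for $G$ follows from \eqref{eq:gG}.
\end{proof}

\subsection{Boundary Harnack Inequality}

\begin{definition}[$\Phi$-Neighborhoods]
Nonempty open sets $V\supset W$ are \emph{$\Phi$-neighborhoods with hub $h$} if $\overline W\subset V$, $B_{\Phi_0}(h)\subset V\setminus\overline W$, and for all $p\in\partial V$ and $q\in\partial W$ there is a $\Phi$-chain from $p$ to $q$ having $h$ among its track points.
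\end{definition}

\begin{theorem}[Boundary Harnack Inequality]\label{thm:bhi}
Let $V\supset W$ be $\Phi$-neighborhoods. Let $u,v>0$ be superharmonic on $X$, and harmonic and $\L$-vanishing on $V$. Then
\[
\frac{u(x)}{u(y)}\le H_B\,\frac{v(x)}{v(y)}\qquad\text{for all }x,y\in W,
\]
where $H_B=H_B(\sigma,N,C_P,k,\epsilon,\Phi)$.
\end{theorem}

We show that every such function is comparable on $W$ to a multiple of $g_h$.

\begin{proposition}[Comparison at the Hub]\label{prop:hub}
Let $V\supset W$ be open and let $h\in X$, with $\dist(W\cup\{h\},X\setminus V)\ge\ell$. Suppose that
\begin{equation}\label{eq:hub}
g_p(q)\le A\,g_p(h)\,g_h(q)\qquad\text{for }p\in\partial V,\ q\in\partial W.
\end{equation}
If $u>0$ is superharmonic on $X$, and harmonic and $\L$-vanishing on $V$, then $u\asymp_Au(h)\,g_h$ on $W$.
\end{proposition}

\begin{proof}
The lower bound is \eqref{eq:lower}. For the upper bound, note that $g_p$ is harmonic on $W$ for $p\in\partial V$. So Lemma~\ref{lem:max}(ii) extends \eqref{eq:hub} to all $q\in W$. Let
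\[
V'=\{\dist(\cdot,X\setminus V)>2r\}\supset W,\qquad S=\{\dist(\cdot,X\setminus V)=2r\}\supset\partial V'.
\]
Every point of $S$ is at distance $2r$ from a point of $\partial V$. By \eqref{eq:move} and summation, every elementary potential $P$ with centers in $S$ satisfies
\begin{equation}\label{eq:P}
P\lesssim_AP(h)\,g_h\qquad\text{on }W.
\end{equation}

Let $w_n$ be as in Definition~\ref{def:super}. Fix $n$ and an open ball $D$ such that $u\le w_n$ on $V\setminus D$. Cover the compact set $S\cap\overline D$ by finitely many balls $B(y_i)$ with $y_i\in S$, and let $Z$ be the union of their closures. Lemma~\ref{lem:bal} gives an elementary potential $P\lesssim u$ with centers in $S$ such that $u\le CP$ on $Z$, where $C\lesssim1$.

The function $u-CP$ is harmonic on the bounded open set $\Omega=(V'\cap D)\setminus Z$ and continuous on $\overline\Omega\subset V$. It is at most $w_n$ on $Z\cup(V\setminus D)$, which contains both $\partial\Omega$ and $V'\setminus\Omega$. Since $w_n$ is superharmonic, $u\le CP+w_n$ on $V'$. With \eqref{eq:P} and $P(h)\lesssim u(h)$ we obtain
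\[
u\le C'u(h)\,g_h+w_n\qquad\text{on }W,
\]
where $C'\lesssim_A1$ is independent of $n$. Letting $n\to\infty$ gives the bound on a dense subset of $W$, and continuity gives it on all of $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bhi}]
Take $\ell=\Phi_0$ and let $h$ be the hub. By Lemma~\ref{lem:chain}, points of $\partial V$ and $\partial W$ are at least $\Phi_0$ apart. As $X$ is geodesic and $B_{\Phi_0}(h)\subset V$, the distance condition of Proposition~\ref{prop:hub} holds. Theorem~\ref{thm:3g} gives \eqref{eq:hub}. Hence $u/u(h)\asymp_\Phi g_h\asymp_\Phi v/v(h)$ on $W$.
\end{proof}

From now on $X$ is non-compact and $\delta$-hyperbolic, with basepoint $o$. For $\xi\in\delG X$, put $\tau_\xi=(\cdot|\xi)_o$ on $X$, and let $\gamma_\xi$ be a ray from $o$ to $\xi$.

\begin{corollary}[Hyperbolic Boundary Harnack Inequality]\label{cor:bhi}
For $\xi\in\delG X$ and $t\ge0$, the conclusion of Theorem~\ref{thm:bhi} holds with $H_B=H_B(\sigma,N,C_P,k,\epsilon,\delta)$ for each of the pairs
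\[
V=\{\tau_\xi>t\},\ W=\{\tau_\xi>t+2\delta\}\qquad\text{and}\qquad V=\{\tau_\xi<t+2\delta\},\ W=\{\tau_\xi<t\}.
\]
\end{corollary}

\begin{proof}
Take $h=\gamma_\xi(t+2\delta)$ for the first pair and $h=\gamma_\xi(t)$ for the second. The distance condition of Proposition~\ref{prop:hub} holds because $\tau_\xi$ is $1$-Lipschitz and $s-\delta\le\tau_\xi(\gamma_\xi(s))\le s$. Lemma~\ref{lem:cross} and Corollary~\ref{cor:3g} give \eqref{eq:hub}.
\end{proof}

\subsection{The Hyperbolic Martin Boundary}

For $y\ne o$ let $K_y=G(\cdot,y)/G(o,y)$. The \emph{Martin boundary} is the set of locally uniform limits of $K_{y_i}$ along sequences $(y_i)$ that leave every compact set. It carries the topology of locally uniform convergence. A positive harmonic function is \emph{minimal} if all its positive harmonic minorants are multiples of it.

\begin{theorem}[Gromov Boundary and Martin Boundary]\label{thm:martin}
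As $y\to\xi\in\delG X$, the functions $K_y$ converge locally uniformly to a minimal harmonic function $K_\xi$. The map $\xi\mapsto K_\xi$ is a homeomorphism from $\delG X$ onto the Martin boundary, and it extends the identity of $X$ to a homeomorphism of the two compactifications. The formula
\[
u_\nu=\int_{\delG X}K_\xi\,\d\nu(\xi)
\]
defines a bijection from the nonzero Radon measures on $\delG X$ to the positive harmonic functions on $X$.
\end{theorem}

\begin{proof}
\emph{Convergence and minimality.}
Let $y_i\to\xi$. By Harnack's inequality, every subsequence of $(K_{y_i})$ has a further subsequence converging locally uniformly to a positive harmonic function $K$ with $K(o)=1$. Fix $t\ge0$, put $h=\gamma_\xi(t)$, and let $\tau_\xi(x)\le t$. For large $i$, Lemma~\ref{lem:cross} and Corollary~\ref{cor:3g} give $g_{y_i}(x)\asymp g_{y_i}(h)g_h(x)$, and the same with $o$ in place of $x$. So $K(x)\asymp g_h(x)/g_h(o)$ by \eqref{eq:gG}. By \eqref{eq:move},
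\begin{equation}\label{eq:K}
K\le C_t\,g_o\qquad\text{on }\{\tau_\xi\le t\},
\end{equation}
with $C_t$ independent of $\xi$.

Let $\mathcal H_\xi$ be the set of positive harmonic functions on $X$ that are bounded by a multiple of $g_o$ on each set $\{\tau_\xi\le t\}$. By Lemma~\ref{lem:max}(i), they are superharmonic and $\L$-vanishing on every $\{\tau_\xi<t\}$. Applying Corollary~\ref{cor:bhi} to the second pair and letting $t\to\infty$, we get $u/u(o)\asymp v/v(o)$ on $X$ for all $u,v\in\mathcal H_\xi$.

Now let $\alpha=\inf u/v$. If $u-\alpha v$ were not zero, it would be positive by Harnack's inequality and would belong to $\mathcal H_\xi$. It would then dominate a positive multiple of $v$, contrary to the choice of $\alpha$. So $\mathcal H_\xi$ consists of the positive multiples of one function. Hence the limit $K=K_\xi$ is unique. It is minimal because its positive harmonic minorants lie in $\mathcal H_\xi$.

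By a diagonal argument, $\xi\mapsto K_\xi$ is continuous, and $y\mapsto K_y(x)$ is continuous on $\XG\setminus\{x,o\}$. In particular each $u_\nu$ is harmonic, being a locally uniform limit of finite sums of the $K_\xi$.

\medskip
\emph{Existence of the measure.}
Let $u>0$ be harmonic on $X$. Cover the sphere of radius $R>3r$ about $o$ by finitely many balls $B(y_i)$ centered on it, and take $P$ from Lemma~\ref{lem:bal}. Then $P\lesssim u$ everywhere, and $u\lesssim P$ on $B_R(o)$ because $P$ is superharmonic. By \eqref{eq:gG}, there is a measure $\nu_R$ on the points $y_i$ with
\[
\int K_y\,\d\nu_R(y)\asymp u\qquad\text{on }B_{R-3r}(o).
\]
Its total mass is $\asymp u(o)$. A weak limit along a sequence $R\to\infty$ is a measure $\nu$ on $\delG X$ with $u_\nu\asymp u$. After scaling $\nu$, we have $0\le u-u_\nu\le(1-\theta)u$, where $\theta>0$ is independent of $u$. Repeat the construction with $u-u_\nu$, and so on. The sum of the resulting measures represents $u$.

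\medskip
\emph{Uniqueness of the measure.}
Suppose $u_\nu=u_{\nu'}=u$ with $\nu\ne\nu'$. After subtracting their common part, we may assume that $\nu$ and $\nu'$ are mutually singular, each of mass $u(o)>0$. Choose disjoint compact sets $A,A'\subset\delG X$ such that $\nu(A)$ and $\nu'(A')$ exceed $u(o)/2$. Then the harmonic function
\[
f=u_{\nu|A}+u_{\nu'|A'}-u\le\min\{u_{\nu|A},u_{\nu'|A'}\}
\]
is positive at $o$.

By compactness there is a $t$ with $(\xi|\xi')_o\le t-\delta$ for all $\xi\in A$ and $\xi'\in A'$. By \eqref{eq:hyp}, each $x\in X$ satisfies $\tau_\xi(x)\le t$ either for all $\xi\in A$ or for all $\xi\in A'$. So \eqref{eq:K} gives $f\le C_tu(o)g_o$ on $X$. Lemma~\ref{lem:max}(ii), with $\Omega=X$ and $w=0$, yields $f\le0$, a contradiction.

\medskip
\emph{The homeomorphism.}
Uniqueness for Dirac measures shows that $\xi\mapsto K_\xi$ is injective. It is onto the Martin boundary, because every sequence leaving all compact sets has a subsequence converging to a point of $\delG X$. Thus the identity of $X$ extends to a continuous bijection from the compact space $\XG$ to the Martin compactification. The latter is Hausdorff, so this map is a homeomorphism.
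\end{proof}

\phantomsection\end{document}
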